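\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\RR{{\mathbb R}}
\def\ones{\mathbf{1}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}

\begin{document}

\title[Conformal rigidity of distance-regular graphs]{A short proof that distance-regular graphs are conformally rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected graph is \emph{conformally rigid} if, among all nonnegative edge weights with a given sum, the constant weights make the second Laplacian eigenvalue as large as possible and the last one as small as possible. Steinerberger and Thomas proved that distance-regular graphs have this property. Their proof and its later extensions pass through spectral projectors and convex duality. We give a three-step proof that needs only the definition of distance-regularity, the rank--nullity theorem and the Rayleigh--Ritz inequality. The argument also covers edge-transitive graphs, $1$-walk-regular graphs and the Steinerberger--Thomas criterion for Cayley graphs.
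\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
The aim of this note is to give a short, self-contained proof of a theorem of Steinerberger and Thomas \cite{ST}: the extreme nonzero Laplacian eigenvalues of a distance-regular graph cannot be improved by reweighting its edges.

Throughout, $G=(V,E)$ is a finite, simple, connected graph on $n\geq 2$ vertices, and $d(u,v)$ is the distance in $G$. Weights $w:E\to\RR_{\geq 0}$ are \emph{normalized} if $\sum_{uv\in E}w_{uv}=|E|$. The weighted Laplacian $L_w$ is the symmetric matrix with quadratic form
$$ Q_w(f)=\langle f,L_wf\rangle=\sum_{uv\in E}w_{uv}\,(f(u)-f(v))^2, \qquad f:V\to\RR. $$
Its eigenvalues are $0=\lambda_1(w)\leq\lambda_2(w)\leq\dots\leq\lambda_n(w)$, with the constant function as an eigenvector for $\lambda_1(w)$. The Rayleigh--Ritz inequality \cite[\S 4.2]{HJ} states that
\begin{equation}\label{eq:rayleigh}
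\lambda_2(w)\,\|f\|^2\leq Q_w(f)\leq\lambda_n(w)\,\|f\|^2 \qquad \text{whenever } \sum_{v\in V}f(v)=0.
\end{equation}
The constant weights $w=\ones$ give the usual Laplacian $L=L_{\ones}$, and $\lambda_2(\ones)>0$ because $G$ is connected.

\begin{definition}[\cite{ST}]
The graph $G$ is \emph{conformally rigid} if
$$\lambda_2(w)\leq\lambda_2(\ones) \qquad\text{and}\qquad \lambda_n(\ones)\leq\lambda_n(w')$$
for all normalized weights $w$ and $w'$.
\end{definition}

\subsection{Motivation}
On an edge-transitive graph, one can move an eigenvector around by automorphisms, and the resulting family of test functions treats all edges alike. A distance-regular graph may have no nontrivial automorphism. However, a function of the distance from a vertex can always be moved, by changing that vertex. All we need is a suitable function of the distance, and a dimension count provides one.

\subsection{Related results}\label{sec:related}

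\subsubsection{Optimizing the weights}
The maximization of $\lambda_2(w)$ goes back to Fiedler \cite{Fiedler}. Sun--Boyd--Xiao--Diaconis \cite{SBXD} and G\"oring--Helmberg--Wappler \cite{GHW} treat it as a semidefinite program whose dual is an embedding problem. Building on this, \cite[Proposition 4.3]{ST} shows that $G$ is conformally rigid exactly when each of the two extreme nonzero eigenspaces carries an embedding of $G$ with all edges of the same positive length. Niu \cite{Niu} derives this criterion from subdifferential calculus.

\subsubsection{Earlier proofs}
We know of three proofs of the theorem. The original one \cite{ST} establishes the embedding criterion by semidefinite duality. It then embeds $G$ using an orthonormal basis of an eigenspace, quotes a lemma from \cite[Chapter 13]{Godsil} on the inner products in this embedding, and checks that the edges do not collapse. The second is due to Winter and appears, in a strengthened form, in Gouveia--Steinerberger--Thomas \cite[\S 3]{GST}. It applies to all $1$-walk-regular graphs: the spectral projectors are written as polynomials in the adjacency matrix, and the embedding criterion is invoked. The third, by Assump\c{c}\~ao--Coutinho--Godsil \cite[\S\S 4--5]{ACG}, passes from powers of $L$ to spectral projectors by inverting a Vandermonde matrix, and concludes by complementary slackness. It gives more, since it also controls sums of eigenvalues.

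\subsubsection{Classical ingredients}
The space $\mathcal R$ in our proof is the Bose--Mesner algebra \cite{BM}. It is classical that the eigenvalues of a distance-regular graph are visible in the action of this algebra on itself, and that each has an eigenvector depending only on the distance from a given vertex \cite[\S\S 2.2, 4.1]{BCN}. Summing Rayleigh quotients over a family of test functions is a device familiar from Hersch \cite{Hersch}, and it is used for Cayley graphs in \cite{ST}. Our last step is of this kind, and amounts to the easy half of the embedding criterion. We claim no novelty for these ingredients, only for the short route through them. None of them is quoted: what is needed is proved below.

\subsection{Organization of the paper}
The statements and an example are in \S\ref{sec:main}, and the proofs are in \S\ref{sec:proofs}. The proof of the main theorem, in \S\ref{sec:drgproof}, relies on no earlier result except \eqref{eq:rayleigh}.

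\section{Main Results}\label{sec:main}

\subsection{Summary}
We give new proofs of the following known results.
\begin{enumerate}
\item Distance-regular graphs, which include all connected strongly regular graphs, are conformally rigid (Theorem~\ref{thm:main}).
\item So are edge-transitive and $1$-walk-regular graphs (Proposition~\ref{prop:walk}).
\item So are the Cayley graphs that satisfy the eigenvector condition of \cite{ST} (Proposition~\ref{prop:cayley}).
\end{enumerate}
This accounts for the three general classes of conformally rigid graphs in \cite{ST}. We do not revisit the individual graphs that were certified there by computer.

\subsection{Distance-regular graphs}
We use the same definition as \cite{ST}: the graph $G$ is \emph{distance-regular} if there are numbers $p_{ij}^k$ such that
\begin{equation}\label{eq:drg}
\#\{x\in V: d(u,x)=i,\ d(x,v)=j\}=p_{ij}^{\,d(u,v)} \qquad\text{for all } u,v,i,j.
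\end{equation}
Taking $u=v$ and $i=j=1$ shows that every vertex has degree $p_{11}^0$.

\begin{theorem}[{\cite[Theorem 2.2]{ST}}]\label{thm:main}
If $G$ is distance-regular, then
\begin{equation}\label{eq:goal}
\lambda_2(w)\leq\lambda\leq\lambda_n(w)
\end{equation}
for all normalized weights $w$ and every nonzero eigenvalue $\lambda$ of $L$. In other words, $G$ is conformally rigid.
\end{theorem}

\noindent\textbf{Comments.}
\begin{enumerate}
\item Both ends of the spectrum are handled at once. Zero weights are allowed, even if they disconnect the graph.
\item The proof uses no optimization theory, no orthonormal eigenbasis and no spectral projector. It makes no case distinction, and it does not need to show that any edge length is positive.
\item The test functions are the columns of a matrix $F$, an arbitrary nonzero element of a certain kernel. Standard theory shows that $F$ is a multiple of the spectral projector, so the underlying object is the one in the earlier proofs. The saving is that we never have to construct or identify it.
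\end{enumerate}

\begin{example}
The complement of the Shrikhande graph is strongly regular with parameters $(16,9,4,6)$. It has $72$ edges and is not edge-transitive. For each vertex $x$, let $f_x$ take the values $9,1,-3$ at distances $0,1,2$ from $x$. Then $Lf_x=8f_x$ and $\|f_x\|^2=144$. Given an edge $uv$, the difference $|f_x(u)-f_x(v)|$ equals $8$ if $x\in\{u,v\}$. It equals $4$ for the eight other vertices $x$ adjacent to exactly one of $u,v$, and it vanishes for the rest. Hence, for all normalized $w$,
$$\sum_{x\in V}Q_w(f_x)=(2\cdot 8^2+8\cdot 4^2)\cdot 72=8\sum_{x\in V}\|f_x\|^2,$$
and \eqref{eq:rayleigh} gives $\lambda_2(w)\leq 8=\lambda_2(\ones)$. In the same way, the values $3,-1,1$ give $\lambda_{16}(w)\geq 12=\lambda_{16}(\ones)$.
\end{example}

\subsection{Edge-transitive and $1$-walk-regular graphs}
A regular graph is \emph{$1$-walk-regular} if every power of its adjacency matrix is constant on the diagonal and constant on the edges. The hypothesis of the next statement is the one found in \cite[\S 5]{ACG}, where a stronger conclusion is obtained. The two special cases are due to \cite[Proposition 2.1]{ST} and to Winter (see \cite[\S 3]{GST}), respectively.

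\begin{proposition}\label{prop:walk}
Suppose that, for each integer $k\geq 0$, the number
$$(L^k)_{uu}+(L^k)_{vv}-2(L^k)_{uv}$$
is the same for all edges $uv$. Then $G$ is conformally rigid. In particular, edge-transitive graphs and $1$-walk-regular graphs are conformally rigid.
\end{proposition}

\subsection{Cayley graphs}
Let $\Gamma$ be a finite group, and let $S=S^{-1}$ be a generating set not containing the identity. The Cayley graph has vertex set $\Gamma$ and edges $\{g,gs\}$, where $g\in\Gamma$ and $s\in S$.

\begin{proposition}[{\cite[Theorem 2.3]{ST}}]\label{prop:cayley}
Suppose that each of $\lambda_2(\ones)$ and $\lambda_n(\ones)$ has a real eigenvector $\varphi$ for which $\sum_{h\in\Gamma}\varphi(h)\varphi(hs)$ takes the same value for all $s\in S$. Then the Cayley graph is conformally rigid.
\end{proposition}

\section{Proofs}\label{sec:proofs}

\subsection{Distance-regular graphs}\label{sec:drgproof}

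\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1.} Let $\mathcal R$ be the vector space of real $V\times V$ matrices whose $(u,v)$ entry depends only on $d(u,v)$. It contains $I$ and, as $G$ is regular, it contains $L$. It is closed under products: if $X_{uv}=\alpha(d(u,v))$ and $Y_{uv}=\beta(d(u,v))$, then \eqref{eq:drg} gives
$$(XY)_{uv}=\sum_{i,j}p_{ij}^{\,d(u,v)}\alpha(i)\beta(j).$$

\emph{Step 2.} The linear map $X\mapsto(L-\lambda I)X$ from $\mathcal R$ to itself misses $I$, because $L-\lambda I$ is singular. Since it is not surjective, it is not injective, so some nonzero $F\in\mathcal R$ satisfies $LF=\lambda F$. The columns $f_x$ of $F$ then satisfy $Lf_x=\lambda f_x$, and they are orthogonal to the constants because $\lambda\neq 0$.

\emph{Step 3.} As $F$ is symmetric and $F^2\in\mathcal R$, the sum
\begin{equation}\label{eq:edges}
\sum_{x}(f_x(u)-f_x(v))^2=(F^2)_{uu}+(F^2)_{vv}-2(F^2)_{uv}
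\end{equation}
has the same value $c$ on all edges $uv$. Therefore, for all normalized $w$,
\begin{equation}\label{eq:average}
\sum_x Q_w(f_x)=c\,|E|=\sum_x Q_{\ones}(f_x)=\lambda\sum_x\|f_x\|^2.
\end{equation}
Summing \eqref{eq:rayleigh} over the $f_x$ and dividing by $\sum_x\|f_x\|^2>0$ gives \eqref{eq:goal}.
\end{proof}

\subsection{Edge-transitive and $1$-walk-regular graphs}

\begin{proof}[Proof of Proposition~\ref{prop:walk}]
Let $\mathcal R$ now be the space of real polynomials in $L$. It consists of symmetric matrices, contains $I$ and $L$, and is closed under products, so Step~2 applies unchanged. Since $F^2$ is a linear combination of powers of $L$, the hypothesis makes \eqref{eq:edges} constant on the edges, and Step~3 applies as well.

An edge-transitive graph satisfies the hypothesis because $(L^k)_{\pi(u)\pi(v)}=(L^k)_{uv}$ for every automorphism $\pi$. A $1$-walk-regular graph satisfies it because $L^k$ is then a linear combination of powers of the adjacency matrix.
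\end{proof}

\subsection{Cayley graphs}

\begin{proof}[Proof of Proposition~\ref{prop:cayley}]
Let $\varphi$ be either of the given eigenvectors, with eigenvalue $\lambda>0$, and set $f_x(g)=\varphi(xg)$ for $x\in\Gamma$. Left multiplication by $x$ is an automorphism of the graph, so $Lf_x=\lambda f_x$. For an edge $\{g,gs\}$, the substitution $h=xg$ gives
$$\sum_{x\in\Gamma}(f_x(g)-f_x(gs))^2=2\|\varphi\|^2-2\sum_{h\in\Gamma}\varphi(h)\varphi(hs),$$
which depends on neither $g$ nor $s$. Thus \eqref{eq:average} holds, and \eqref{eq:goal} follows for this $\lambda$ as in Step~3. The choices $\lambda=\lambda_2(\ones)$ and $\lambda=\lambda_n(\ones)$ give conformal rigidity.
\end{proof}

\end{document}
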